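\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}

\title{Leray numbers of simplicial posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Leray number of a simplicial poset equals the index $J$ of Colin de Verdi\`ere, Ginot and Goaoc, which answers a question left open in their work on Helly numbers. We then construct simplicial posets whose Leray number is $4$ in characteristic zero and arbitrarily large in characteristic $p$. When the rational Leray number is at least $4$, we determine all the ways in which the Leray number can depend on the characteristic.
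\end{abstract}

\maketitle

\section{Introduction}

G.~Kalai and R.~Meshulam \cite{KM2} bounded the Leray number of a projection of a simplicial complex, and deduced a topological Helly theorem. Their argument uses the fact that the Leray number can be computed either from induced subcomplexes or from links \cite[Proposition~3.1]{KM1}. Colin de Verdi\`ere, Ginot and Goaoc \cite{CGG} carried the argument over to families of sets with disconnected intersections. There the nerve is replaced by a simplicial poset, and the Leray number is replaced by an index $J$ that involves links as well. We begin by defining these invariants.

\begin{definition}\label{def:leray}
A \emph{simplicial poset} is a finite poset $X$ with a least element $0$ in which every interval $[0,\sigma]$ is a Boolean lattice. Its atoms are its \emph{vertices}. Let $V$ be the set of vertices, and let $v(\sigma)$ be the set of vertices below $\sigma$. For $S\subseteq V$ and $\sigma\in X$, the posets
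\[
X[S]=\{\tau\in X: v(\tau)\subseteq S\},\qquad \lk_X\sigma=\{\tau\in X:\tau\geq\sigma\}
\]
are again simplicial. For an abelian group $G$, let $\tH_*(X;G)$ be the reduced homology of the order complex of $X\setminus\{0\}$. We define $L_G(X)$, $J_G(X)$ and $\ell_G(X)$ to be the least integers $d\geq0$ such that, for all $j\geq d$, respectively
\begin{align*}
\tH_j(X[S];G)&=0 &&\text{for all } S\subseteq V,\\
\tH_j(\lk_{X[S]}\sigma;G)&=0 &&\text{for all } S\subseteq V\text{ and all }\sigma\in X[S],\\
\tH_j(\lk_X\sigma;G)&=0 &&\text{for all }\sigma\in X.
\end{align*}
The integer $L_G(X)$ is the \emph{Leray number} of $X$ with coefficients in $G$.
\end{definition}

Taking $\sigma=0$ shows that $L_G(X)\leq J_G(X)$. The paper \cite{CGG}, which works with $G=\QQ$, leaves open whether equality holds for all simplicial posets. Our first result is that it does.

\begin{theorem}\label{thm:LJ}
For every simplicial poset $X$ and every abelian group $G$,
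\[
L_G(X)=J_G(X)=\ell_G(X).
\]
\end{theorem}

The proof is a short Mayer--Vietoris argument. The closest earlier work is that of Duval \cite{Duval}, who extended Hochster's formulas for Betti numbers and local cohomology to the face ring \cite{Stanley} of a simplicial poset. When $G$ is a field, Theorem~\ref{thm:LJ} can also be deduced from his formulas and the two descriptions of regularity in \cite{EG}. We have not seen this deduction made. As a consequence of the theorem, the projection theorem of \cite{CGG} holds in the original form of Kalai and Meshulam (Corollary~\ref{cor:projection}).

Our main result concerns the coefficients. Over a field the Leray number depends only on the characteristic, and we write $L_0=L_{\QQ}$ and $L_p=L_{\FF_p}$. The six-vertex projective plane used by Reisner \cite{Reisner} has $L_0=2$ and $L_2=3$. Joins of copies of it make $L_2-L_0$ arbitrarily large, but they make $L_0$ large as well. See \cite{DK,Javadekar} for more on the dependence on the characteristic for simplicial complexes. It is natural to ask whether $L_p$ is bounded by some function of $L_0$. For simplicial posets it is not, and once $L_0\geq4$ the universal coefficient theorem is the only constraint.

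\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every prime $p$ and every $m\geq3$ there is a simplicial poset $X$ with $2m$ vertices such that
\[
L_p(X)=m+3\qquad\text{and}\qquad L_q(X)\leq 4\ \text{ in every characteristic }q\neq p.
\]
\item Let $d\geq4$, and let an integer $d_p$ be given for each prime $p$. There is a simplicial poset $X$ with $L_0(X)=d$ and $L_p(X)=d_p$ for all $p$ if and only if $d_p\geq d$ for all $p$, with equality for all but finitely many $p$.
\end{enumerate}
\end{theorem}

The nearest analogue that we know is in dimension theory. Answering a question of Bestvina, Dranishnikov \cite{Dranishnikov} constructed Markov compacta of rational dimension one and arbitrarily large covering dimension. These are inverse limits, so a rational class created at one stage can be killed at a later one. In Theorem~\ref{thm:main} the vanishing must hold in a single finite object and in all its induced subposets.

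Our construction combines two known devices. The first is a system of families of disjoint open sets such that every point is missed by only a few of the families, as in Ostrand's work \cite{Ostrand}. The second is the simplicial wedge \cite{PB,BBCG}, which we apply to a whole family at once instead of to a single vertex. We also show that the resulting posets occur in the setting of \cite{CGG}: they are multinerves of rationally acyclic families in polyhedra of dimension at most four (Theorem~\ref{thm:multinerve}).

Our examples are not simplicial complexes, and we have not been able to decide whether $L_p$ is bounded by a function of $L_0$ for simplicial complexes. We also do not treat simplicial posets with $L_0\leq3$.

\section{Proof of Theorem \ref{thm:LJ}}

In this section the group $G$ is fixed and omitted from the notation.

A simplicial poset $X$ is the face poset of a regular CW complex whose cells are simplices \cite{Bjorner}. So $\tH_*(X)$ is the homology of the augmented cellular chain complex $C(X)$. This has one copy of $G$ in degree $|v(\tau)|-1$ for each $\tau\in X$. Once $V$ is linearly ordered, the differential is the usual alternating sum of faces. Changing the order only changes the signs of generators.

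For $A\subseteq S\subseteq V$, put
\[
C(A,S)=C(X[S])\Big/\sum_{a\in A}C(X[S\setminus\{a\}]).
\]
Its generators are the $\tau\in X$ with $A\subseteq v(\tau)\subseteq S$. Hence for $w\in S\setminus A$ there is an exact sequence of complexes
\begin{equation}\label{eq:ses}
0\to C(A,S\setminus\{w\})\to C(A,S)\to C(A\cup\{w\},S)\to0.
\end{equation}

Several elements of $X$ may have the same vertex set. The complex $C(A,S)$ treats all their links together.

\begin{lemma}\label{lem:links}
For $A\subseteq S\subseteq V$ and every $j$,
\[
H_{j+|A|}(C(A,S))\cong\bigoplus_{\sigma:\ v(\sigma)=A}\tH_j(\lk_{X[S]}\sigma).
\]
\end{lemma}

\begin{proof}
Each generator $\tau$ of $C(A,S)$ lies above exactly one $\sigma$ with $v(\sigma)=A$, because $[0,\tau]$ is Boolean. The differential of $C(A,S)$ deletes only vertices outside $A$, so it does not change $\sigma$. Thus $C(A,S)$ is a direct sum of subcomplexes indexed by these $\sigma$. If we order $V$ so that the elements of $A$ come last, the summand indexed by $\sigma$ is $C(\lk_{X[S]}\sigma)$ with degrees raised by $|A|$.
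\end{proof}

\begin{lemma}\label{lem:MV}
For $A\subseteq S\subseteq V$ there is a spectral sequence
\[
E^1_{s,t}=\bigoplus_{B\subseteq A,\ |B|=s}\tH_t(X[S\setminus B])\ \Longrightarrow\ H_{s+t}(C(A,S)).
\]
\end{lemma}

\begin{proof}
Consider the Mayer--Vietoris complex
\[
\cdots\to\bigoplus_{|B|=2}C(X[S\setminus B])\to\bigoplus_{|B|=1}C(X[S\setminus B])\to C(X[S])\to0,
\]
where $B$ runs over the subsets of $A$ and the maps are signed sums of inclusions. The part of it belonging to a fixed $\tau\in X[S]$ is, up to a shift, the augmented chain complex of the full simplex on $A\setminus v(\tau)$. This part is exact if $A\not\subseteq v(\tau)$, and otherwise it is a single copy of $G$ in the last term. So the displayed complex resolves $C(A,S)$. Filtering the resulting double complex by $|B|$ gives the spectral sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LJ}]
Clearly $\ell(X)\leq J(X)$. We show that $J(X)\leq L(X)\leq\ell(X)$.

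Let $d=L(X)$, let $\sigma\in X[S]$, and put $A=v(\sigma)$. In Lemma~\ref{lem:MV} the term $E^1_{s,t}$ is zero unless $s\leq|A|$ and $t\leq d-1$. Hence $H_{j+|A|}(C(A,S))=0$ for $j\geq d$. By Lemma~\ref{lem:links}, $\tH_j(\lk_{X[S]}\sigma)$ is a direct summand of this group. Thus $J(X)\leq d$.

Now let $d=\ell(X)$. We prove by descending induction on $|S|$ that
\[
H_i(C(A,S))=0\qquad\text{for all }A\subseteq S\text{ and all }i\geq d+|A|.
\]
For $S=V$ this follows from Lemma~\ref{lem:links}. Suppose that it holds for $S$, and let $w\in S$ and $A\subseteq S\setminus\{w\}$. From \eqref{eq:ses} we obtain an exact sequence
\[
H_{i+1}(C(A\cup\{w\},S))\to H_i(C(A,S\setminus\{w\}))\to H_i(C(A,S)).
\]
Its outer terms vanish for $i\geq d+|A|$, which completes the induction. Taking $A=\emptyset$ gives $L(X)\leq d$.
\end{proof}

\begin{corollary}\label{cor:projection}
Let $X$ be a simplicial poset and $Y$ a simplicial complex. Let $\pi\colon X\to Y$ be a surjective order-preserving map that preserves dimension and whose fibers have at most $r$ elements. Then
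\[
L_0(Y)\leq r\,L_0(X)+r-1.
\]
\end{corollary}

\begin{proof}
Under these hypotheses, the projection theorem of \cite{CGG} states that $L_0(Y)\leq rJ_{\QQ}(X)+r-1$. Apply Theorem~\ref{thm:LJ}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We attach a simplicial poset $X(K,m)$ to any finite simplicial complex $K$, and compute the homology of its links. Theorem~\ref{thm:main} will follow on taking for $K$ a Moore space.

Let $K$ have dimension $e\geq1$ and vertex set $N$. Let $m\geq e+1$, and write $[m]=\{1,\dots,m\}$. A point $x\in|K|$ has barycentric coordinates $(x_u)_{u\in N}$, and its support $\supp x=\{u:x_u>0\}$ is a face of $K$. Choose real numbers
\[
0<t^a_u<\frac1{e+1}\qquad(a\in[m],\ u\in N)
\]
that are linearly independent over $\QQ$. Define
\[
D^a_u=\{x\in|K| : x_u+t^a_u>x_w+t^a_w\text{ for all }w\in N\setminus\{u\}\},
\qquad W^a=|K|\setminus\bigcup_{u\in N}D^a_u .
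\]
For fixed $a$ the sets $D^a_u$ are open and pairwise disjoint. The closed set $W^a$ consists of the points $x$ at which $\max_u(x_u+t^a_u)$ is attained more than once. Some coordinate of $x$ is at least $1/(e+1)$, so
\begin{equation}\label{eq:max}
\text{every $u$ that maximizes $x_u+t^a_u$ belongs to $\supp x$.}
\end{equation}

For a function $f\colon\dom f\to N$ with $\dom f\subseteq[m]$, put
\[
D_f=\bigcap_{a\in\dom f}D^a_{f(a)}.
\]
In particular $D_\emptyset=|K|$.

\begin{lemma}\label{lem:tiles}
\begin{enumerate}
\item If $f\neq\emptyset$, then $D_f$ is empty or contractible.
\item No point of $|K|$ lies in $W^a$ for $e+1$ different values of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $D_f\neq\emptyset$, and let $F\subseteq N$ be the image of $f$. By \eqref{eq:max} we have $F\subseteq\supp x$ for every $x\in D_f$. In particular $F$ is a face of $K$. For $x\in D_f$ and $0\leq s\leq1$, define $x(s)$ by
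\[
x(s)_w=(1-s)x_w\quad(w\notin F),\qquad
x(s)_u=x_u+\frac{s}{|F|}\sum_{w\notin F}x_w\quad(u\in F).
\]
The support of $x(s)$ is contained in $\supp x$, so $x(s)\in|K|$. For $u\in F$ and any $w\in N$, the difference $x(s)_u-x(s)_w$ is nondecreasing in $s$. Hence $x(s)\in D_f$. This is a deformation retraction of $D_f$ onto its intersection with the closed simplex spanned by $F$, and that intersection is convex.

(2) If $x\in W^a$, then by \eqref{eq:max} there are distinct $u_a,w_a\in\supp x$ with
\[
x_{u_a}-x_{w_a}=t^a_{w_a}-t^a_{u_a}.
\]
Since $|\supp x|\leq e+1$, the differences of the nonzero coordinates of $x$ span a $\QQ$-subspace of $\RR$ of dimension at most $e$. The right-hand sides for different values of $a$ are linearly independent over $\QQ$. So there are at most $e$ such values.
\end{proof}

Let $\Lambda$ be the set of all $f$ with $D_f\neq\emptyset$, ordered by extension of functions. It is the face poset of the nerve of the sets $D^a_u$. We use the following form of the nerve theorem.

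\begin{theorem}[{\cite[Corollary~4G.3]{Hatcher}}]\label{thm:nerve}
If every nonempty intersection of finitely many members of an open cover of a paracompact space is contractible, then the space is homotopy equivalent to the nerve of the cover.
\end{theorem}

\begin{lemma}\label{lem:lambda}
Let $f\in\Lambda$ and $k=m-|\dom f|$. Then $\lk_\Lambda f$ has dimension at most $k-1$. If $k\geq e+1$, then $\lk_\Lambda f$ is homotopy equivalent to $D_f$.
\end{lemma}

\begin{proof}
The link is the nerve of the family of sets $D_f\cap D^a_u$ with $a\notin\dom f$ and $u\in N$. A face of this nerve uses each $a$ at most once, which gives the bound on the dimension. If $k\geq e+1$, then the family covers $D_f$ by Lemma~\ref{lem:tiles}(2). Its nonempty intersections are contractible by Lemma~\ref{lem:tiles}(1). Since $D_f$ is metrizable, Theorem~\ref{thm:nerve} applies.
\end{proof}

So the homology of $K$ appears in the link of the empty face of $\Lambda$, and every other link is contractible or has dimension less than $e$. The next construction raises the degree of the former by $m$, and the degrees of the latter by at most $e$.

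\begin{definition}\label{def:X}
For $T\subseteq[m]\times\{+,-\}$, let $B(T)$ be the set of $a\in[m]$ such that $T$ contains both $(a,+)$ and $(a,-)$. Let $\nu(T)$ be the number of $a\in[m]$ such that $T$ contains neither. Put
\[
X(K,m)=\{(T,f): T\subseteq[m]\times\{+,-\},\ f\in\Lambda,\ \dom f=B(T)\},
\]
where $(T,f)\leq(T',f')$ if $T\subseteq T'$ and $f'$ extends $f$.
\end{definition}

The elements below $(T,f)$ are the pairs $(T_1,f|_{B(T_1)})$ with $T_1\subseteq T$. Hence $X(K,m)$ is a simplicial poset with least element $(\emptyset,\emptyset)$. It has $2m$ vertices, which we identify with the elements of $[m]\times\{+,-\}$.

\begin{lemma}\label{lem:shift}
Let $X=X(K,m)$ and $(T,f)\in X$. For every abelian group $G$ and every $j$,
\[
\tH_j(\lk_X(T,f);G)\cong\tH_{j-\nu(T)}(\lk_\Lambda f;G).
\]
\end{lemma}

\begin{proof}
We use induction on $\nu(T)$. If $\nu(T)=0$, then $T'\mapsto B(T')$ is an order isomorphism from the sets containing $T$ to the subsets of $[m]$ containing $B(T)$. Therefore $(T',f')\mapsto f'$ is an isomorphism from $\lk_X(T,f)$ to $\lk_\Lambda f$.

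Now suppose that $T$ contains neither $(a,+)$ nor $(a,-)$. Put $Y=\lk_X(T,f)$, and consider its vertices
\[
y^{\pm}=(T\cup\{(a,\pm)\},f).
\]
An element $(T',f')$ of $Y$ lies above $y^\pm$ if and only if $(a,\pm)\in T'$. Let $Y'$ be the subposet of $Y$ induced on all vertices except $y^+$. For $(T',f')\in Y'$, adding or removing $(a,-)$ does not change $B(T')$, and so gives another element of $Y'$ with the same $f'$. Thus $Y'$ is a cone with apex $y^-$, and $\tH_*(Y';G)=0$.

Apply \eqref{eq:ses} to $Y$ and its whole vertex set, with $A=\emptyset$ and $w=y^+$. Together with Lemma~\ref{lem:links}, it gives
\[
\tH_j(Y;G)\cong\tH_{j-1}(\lk_Yy^+;G)=\tH_{j-1}\bigl(\lk_X(T\cup\{(a,+)\},f);G\bigr).
\]
Since $\nu(T\cup\{(a,+)\})=\nu(T)-1$, the inductive hypothesis applies.
\end{proof}

\begin{proposition}\label{prop:general}
Let $K$ be a finite simplicial complex of dimension $e\geq1$, let $m\geq e+1$, and let $X=X(K,m)$.
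\begin{enumerate}
\item If $\tH_*(K;G)=0$, then $L_G(X)\leq2e$.
\item Otherwise let $h$ be the largest degree with $\tH_h(K;G)\neq0$. If $m+h+1\geq 2e$, then $L_G(X)=m+h+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:LJ} it is enough to compute $\ell_G(X)$. Let $(T,f)\in X$ and $k=m-|\dom f|$, and note that $\nu(T)\leq k$. We apply Lemmas~\ref{lem:lambda} and~\ref{lem:shift} in three cases.

If $k\leq e$, then the homology of $\lk_X(T,f)$ lies in degrees at most
\[
k-1+\nu(T)\leq2e-1.
\]
If $k\geq e+1$ and $f\neq\emptyset$, then $D_f$ is contractible, so $\lk_X(T,f)$ has no reduced homology. Finally, if $f=\emptyset$, then $k=m\geq e+1$ and
\[
\tH_j(\lk_X(T,\emptyset);G)\cong\tH_{j-\nu(T)}(K;G).
\]
Here $\nu(T)\leq m$, with equality for $T=\emptyset$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $K_p$ be a finite triangulation of the space obtained by attaching a disc to a circle along the $p$-fold covering map. Then $K_p$ has dimension $2$, it is acyclic over every field of characteristic different from $p$, and $\tH_2(K_p;\FF_p)\neq0$. Proposition~\ref{prop:general} with $e=h=2$ shows that $X(K_p,m)$ has the required properties.

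(2) The conditions are necessary by the universal coefficient theorem, since there are finitely many $X[S]$ and their integral homology groups are finitely generated.

Conversely, suppose that the conditions hold. For each prime $p$ with $d_p>d$ we find a simplicial poset $X_p$ with $L_p(X_p)=d_p$ and $L_q(X_p)\leq4$ in every characteristic $q\neq p$. If $d_p\geq6$, this is part (1). If $d_p=5$, take for $X_p$ the double suspension of $K_p$. It is a $4$-dimensional simplicial complex with $\tH_4(X_p;\FF_p)\neq0$, so $L_p(X_p)=5$. In characteristic $q\neq p$ it has no nonzero $4$-cycle. Then neither does any subcomplex, and $L_q(X_p)\leq4$.

The boundary of a $d$-dimensional simplex has Leray number $d$ over every field. Let $X$ be the disjoint union of this boundary and the finitely many $X_p$, with their least elements identified. In positive degrees, the homology of an induced subposet of $X$ is the direct sum of the homologies of its parts. So in each characteristic the Leray number of $X$ is the maximum of the Leray numbers of the parts, as required.
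\end{proof}

\section{An application to acyclic families}

Let $\mathcal F=(U_i)_{i\in I}$ be a finite family of open subsets of a polyhedron, and write $U_T=\bigcap_{i\in T}U_i$. We recall two notions from \cite{CGG}.

\begin{definition}
The family $\mathcal F$ is \emph{acyclic} if, for every nonempty $T\subseteq I$, every connected component of $U_T$ has zero reduced rational homology. The \emph{multinerve} $\mathcal M(\mathcal F)$ consists of a least element together with the pairs $(T,C)$, where $\emptyset\neq T\subseteq I$ and $C$ is a connected component of $U_T$. It is ordered by setting $(T,C)\leq(T',C')$ if $T\subseteq T'$ and $C\supseteq C'$.
\end{definition}

The multinerve is a simplicial poset. A main step in \cite{CGG} bounds the rational Leray number of the multinerve of an acyclic family in terms of the ambient space. Our examples show that for these families no bound in terms of the ambient dimension holds in characteristic $p$.

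\begin{theorem}\label{thm:multinerve}
For every prime $p$ and every $m\geq3$ there are a compact polyhedron $\Gamma$ of dimension at most $4$ and an acyclic family $\mathcal F$ of $2m$ open subsets of $\Gamma$ such that
\[
\tH_{m+2}(\mathcal M(\mathcal F);\FF_p)\neq0.
\]
Every component of an intersection of members of $\mathcal F$ is contractible or homotopy equivalent to the $2$-complex $K_p$.
\end{theorem}

\begin{proof}
Keep the notation of Section~\ref{sec:main}, with $K=K_p$. The sets $W^a$ are closed subpolyhedra of $|K|$, and no three of them have a common point by Lemma~\ref{lem:tiles}(2). Choose a subdivision of $K$ in which they are subcomplexes, fine enough that no closed simplex meets three of them. Let $\varphi_a$ be the function that is affine on each simplex of the subdivision, equals $1$ at the vertices in $W^a$, and equals $0$ at the other vertices. Then $\varphi_a=1$ on $W^a$, and on each simplex all but at most two of the $\varphi_a$ vanish identically. Hence
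\[
\Gamma=\{(x,s)\in|K|\times\RR^m: |s_a|\leq\varphi_a(x)\text{ for all }a\}
\]
is a compact polyhedron of dimension at most $4$. Let $\mathcal F$ consist of the open sets
\[
U_{(a,\pm)}=\{(x,s)\in\Gamma: x\notin W^a\ \text{ or }\ \pm s_a>0\},\qquad a\in[m].
\]

Let $T\subseteq[m]\times\{+,-\}$ be nonempty. The projection $(x,s)\mapsto x$ maps $U_T$ to
\[
O_T=|K|\setminus\bigcup_{a\in B(T)}W^a,
\]
and its fibers are convex. It has a continuous section over $O_T$: put $s_a=\pm\varphi_a(x)$ if $(a,\pm)\in T$ and $a\notin B(T)$, and put $s_a=0$ for all other $a$. Straight-line homotopy in the fibers is a deformation retraction of $U_T$ onto the image of this section.

The set $O_T$ is the disjoint union of the open sets $D_f$ with $f\in\Lambda$ and $\dom f=B(T)$. If $B(T)\neq\emptyset$, these are contractible by Lemma~\ref{lem:tiles}(1). If $B(T)=\emptyset$, the only one is $|K_p|$, which is connected and rationally acyclic. So $\mathcal F$ is acyclic, and its components have the stated homotopy types.

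The components of $U_T$ are thus indexed by these functions $f$, and inclusion of components corresponds to restriction of functions. Therefore $\mathcal M(\mathcal F)\cong X(K_p,m)$. Applying Lemmas~\ref{lem:lambda} and~\ref{lem:shift} to the least element gives
\[
\tH_{m+2}(\mathcal M(\mathcal F);\FF_p)\cong\tH_2(K_p;\FF_p)\neq0.\qedhere
\]
\end{proof}

\end{document}
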